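\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\AT}{\mathcal{AT}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\CV}{\overline{CV}_n}
\newcommand{\cv}{\overline{cv}_n}

\begin{document}
\title{Path Components of the Space of Arational Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Let $F$ be a free group of rank $n$, and $\partial CV_n$ the boundary of Outer space. This article is about paths in $\partial CV_n$ which stay among the \emph{arational} trees, that is, the trees on which every proper free factor acts freely and discretely.

These trees play the role of filling laminations. Their set $\AT$ is partitioned into simplices, each consisting of the length measures on one topological tree. A tree is \emph{uniquely ergodic} if its simplex is a point. Collapsing the simplices yields the Gromov boundary $\partial FF_n$ of the free factor graph \cite{BR,Ham}. An arational tree is either free, or of \emph{surface type}: dual to a filling lamination on a surface with one boundary component \cite{Rey}.

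Bestvina, Chaika and Hensel \cite{BCH} proved that $\partial FF_n$ is path-connected for $n\geq 18$. Their paths run through trees of surface type, and their lifts to $\partial CV_n$ need not converge at the endpoints. This led them to two questions \cite[Questions 4 and 5]{BCH}. Is $\AT$ path-connected? Is the set of points of $\partial FF_n$ which are not of surface type path-connected? They attribute the second question to Horbez, and compare the first with a question of Gabai on filling measured laminations.

We answer both. The answer to the first question is negative.

\begin{thm}\label{thm:no}
For $n\geq 4$ the space $\AT\subset\partial CV_n$ is not path-connected. In fact, it has uncountably many path components which consist of a single one-dimensional simplex.
\end{thm}

So the failure of convergence observed in \cite{BCH} cannot be repaired by a better choice of paths. It is caused by non-unique ergodicity alone:

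\begin{thm}\label{thm:yes}
Let $n\geq 18$. Any two points of $\partial FF_n$ are joined by a path whose interior points are represented by free, uniquely ergodic trees. Any two uniquely ergodic arational trees are joined by a path in $\partial CV_n$ whose interior points are free, uniquely ergodic and arational.
\end{thm}

This settles the second question.

\begin{cor}
For $n\geq 18$, the set of points of $\partial FF_n$ which are not of surface type is path-connected.
\end{cor}

Theorem~\ref{thm:no} does not use the main result of \cite{BCH}. The bound $18$ in Theorem~\ref{thm:yes} enters only through that result, and our proof works in every rank $n\geq 4$ in which $\partial FF_n$ is path-connected. We do not treat rank three.

Our proof of Theorem~\ref{thm:yes} shares its use of model paths with the method used by Chaika and Hensel \cite{Thick} to build paths of thick laminations. They refine a path repeatedly by translates of finitely many model paths, and keep enough choices in reserve to prevent backtracking at each step. Here cancellation in a tree is loosely analogous to backtracking in the curve graph. Our increments are large Dehn twists, so no thickness is claimed. The second half of Theorem~\ref{thm:yes} is an analogue of their earlier theorem on uniquely ergodic foliations \cite{Paths}.

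We borrow from elsewhere as well. Avoiding countably many closed sets one at a time is the strategy of \cite{Gab} and \cite{BCH}. Proposition~\ref{prop:twist} is a version of the twist estimates of Cohen and Lustig \cite{CL}, and approximating splittings by twisting goes back to Guirardel \cite{Gui}. Producing two ergodic measures by alternating large twists is familiar from \cite{Gab}. The new ingredient is the gate of Section~\ref{sec:gates}.

\subsection{Outline of proof}
Both theorems rest on one estimate. Apply a large twist along a free splitting $S$ to a compact set of arational trees. If the twisting words are chosen so that nothing cancels, the image is a tiny set near $S$.

For Theorem~\ref{thm:yes}, we start with a path of free splittings and shadow it by twisted copies of model continua in $\AT$. We then shadow these by a new path of splittings, and iterate. At each splitting we must change from one twisting word to another. This is possible because a non-separating edge can be twisted at either end, and one end can hold the position while the other is changed.

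For a splitting $E*\langle b\rangle$, only the $E$--end offers a choice. Near such a splitting an arational tree remembers the direction in which the axis of $b$ is attached, and a path can change this direction only by passing through a certain gate. Twisting makes the gate tiny, while the region behind it still contains almost a whole segment. We nest such regions, with gates alternately near the two ends of the segment. A path entering all of them has to oscillate.

\subsection{Outline of paper}
Section 2 recalls trees, the free factor graph and free splittings. Section 3 contains the twist estimate, and Section 4 proves Theorem~\ref{thm:yes}. Section 5 constructs gates, and Section 6 uses them to prove Theorem~\ref{thm:no}.

\section{Tools}
Throughout, $n\geq4$.

\subsection{Trees}
A \emph{tree} is a minimal very small action of $F$ on an $\mathbb R$--tree, which we identify with its translation length function $g\mapsto T(g)$. Trees form a subspace $\cv$ of $[0,\infty)^F$. Its projectivization $\CV$ is compact and metrizable, and we fix a metric on it. The classes which are not free and simplicial form the closed set $\partial CV_n$. We do not distinguish notationally between a tree and its class. Automorphisms act on the right, by $(T\varphi)(g)=T(\varphi(g))$.

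The \emph{characteristic set} of $g$ is its axis or its fixed set. By \cite{CM}, the distance between the characteristic sets of $g$ and $h$ is
\begin{equation}\label{eq:bridge}
\delta_T(g,h)=\tfrac12\max\{0,\,T(gh)-T(g)-T(h)\}.
\end{equation}
If $g$ and $h$ have disjoint axes, joined by a bridge $e$, then the axis of $gh$ contains $e$, $ge$, and the segment of the axis of $g$ between them.

Given a basis $x_1,\dots,x_n$, put
\[ |T|=\sum_i T(x_i)+\sum_{i<j}T(x_ix_j). \]
By \eqref{eq:bridge} and the Helly property of subtrees, some point is moved at most $2|T|$ by every $x_i$. Hence $|T|>0$, and different bases give comparable norms. By compactness, two trees of norm one are as close as we like once their lengths nearly agree on a sufficiently large finite set $W\subset F$. We call $W$ a \emph{test set}.

We use bounded backtracking in the following form; see \cite[Lemma 3.1]{BFH} and \cite[Lemma 3.1]{GJLL}.

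\begin{lem}\label{lem:bbt}
Let $T$ be a tree for a free group with basis $(x_i)$, let $o\in T$, and let $\beta\geq\sum_i d(o,x_io)$. If $g$ lies between $g'$ and $g''$ in the Cayley tree, then $go$ is within $\beta$ of $[g'o,g''o]$. Consequently:
\begin{enumerate}[a)]
\item The orbit map sends the median of three vertices to within $\beta$ of the median of their images.
\item If a cyclically reduced word $g$ is cut into subwords $g_1,\dots,g_M$, then $0\leq \sum_i d(o,g_io)-T(g)\leq 2M\beta$.
\end{enumerate}
\end{lem}

\subsection{The Free Factor Graph}
The graph $FF_n$ of conjugacy classes of nontrivial proper free factors is hyperbolic \cite{BF}. We need the description of its boundary from \cite{BR,Ham}, in the form stated in \cite[Section 2.2]{BCH}.

\begin{thm}\label{thm:boundary}
There is a coarsely defined equivariant map $\Phi\colon\CV\to FF_n\cup\partial FF_n$ with the following properties.
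\begin{enumerate}[i)]
\item It restricts to a continuous closed surjection $\AT\to\partial FF_n$, whose fibre through $T$ is the simplex $\Delta_T$.
\item It sends a simplicial tree in $\partial CV_n$ with trivial edge stabilizers to an elliptic free factor.
\item For $T\in\AT$, a sequence $T_i\in \CV$ satisfies $\Phi(T_i)\to\Phi(T)$ if and only if all its accumulation points lie in $\Delta_T$.
\end{enumerate}
\end{thm}

We call the following countably many closed subsets of $\partial CV_n$ \emph{forbidden}.
\begin{itemize}
\item For a nontrivial proper free factor $A$, the set $K_A$ of trees on which $A$ does not act freely and discretely. It is closed by \cite[Section 2.2]{BCH}.
\item For an element $g$ lying in no proper free factor, the set $K_g=\{T(g)=0\}$.
\item For $k\geq1$, the closure $D_k$ of the union of all simplices $\Delta_T$ of diameter at least $1/k$.
\end{itemize}
A tree in $\partial CV_n$ outside all forbidden sets is arational, free and uniquely ergodic. By iii), an arational tree whose simplex has diameter less than $1/k$ lies outside $D_k$.

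\subsection{Splittings}
If $t$ is a letter of a basis, let $S_t(g)$ be the number of occurrences of $t^{\pm1}$ in the cyclically reduced word for $g$. This is the length function of a free splitting with stable letter $t$, whose vertex group is generated by the other letters. A nonzero, nonnegative combination of the $S_t$ for one basis is again a simplicial tree with trivial edge stabilizers.

Let $\Y$ be the graph whose vertices are all the $S_t$, with an edge $[S_t,S_{t'}]$ for any two letters of a common basis. We map this edge to the segment $\{\alpha S_t+\alpha'S_{t'}\}\subset\partial CV_n$. The group $\mathrm{Out}(F)$ is transitive on vertices, and each Nielsen generator moves $S_{x_1}$ a distance at most one. So $\Y$ is connected. An \emph{edge path} is a path which, on each interval of a locally finite partition, rests at a vertex or traverses an edge. Edge paths miss every $K_g$.

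\begin{lem}\label{lem:shadow}
Every neighbourhood of a simplex $\Delta_T$ contains a vertex of $\Y$. Suppose $L\subset\AT$ is the preimage of a (possibly constant) path in $\partial FF_n$, and $U$ is a neighbourhood of $L$ in $\CV$. Then $L$ has a neighbourhood $U'$ so that any two vertices in $U'$ are joined by an edge path in $U$.
\end{lem}
\begin{proof}
The vertex groups are coarsely dense in $FF_n$, so the first claim follows from Theorem~\ref{thm:boundary}.

Next, any two vertices of $\Y$ are joined by an edge path whose $\Phi$--image stays uniformly near a geodesic between their vertex groups. To see this, fix a maximal flag of free factors ending with the vertex group of $S_{x_1}$. Every edge of $FF_n$ is a translate of an edge of this flag. The stabilizers of its members are finitely generated (by Nielsen's theorem and \cite{McC}). Thus the geodesic lifts to a path in a fixed Cayley graph of $\mathrm{Out}(F)$ which carries the flag along the geodesic. Now replace each generator by a fixed edge path in $\Y$ from $S_{x_1}$ to its translate.

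Suppose two sequences of vertices accumulate only in $\Delta_T\subset U$. By hyperbolicity, the $\Phi$--images of the connecting edge paths converge uniformly to $\Phi(T)$. By iii), these paths eventually lie in $U$. So all vertices near $\Delta_T$ belong to one class of the relation ``joined by an edge path in $U$''. By iii) and the first claim, this class is a locally constant function of $\Phi(T)$. It is therefore constant along the given path.
\end{proof}

\section{Twisting Packages}
Fix a basis, and divide it into one or two \emph{stable letters} and the remaining ones. The latter generate a group $V$, which is non-abelian since $n\geq4$. An \emph{end} is a stable letter or its inverse. For $e=t^{\pm1}$ we write $S_e=S_t$. A \emph{twisting package} consists of
\begin{enumerate}
\item a set of ends,
\item for each chosen end $e$, a primitive element $v_e\in V$, its \emph{word},
\item for each chosen end $e$, an element $s_e\in V$, its \emph{separator}.
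\end{enumerate}
For exponents $p=(p_e)$ with $p_e\geq 0$, let $\varphi_p$ be the automorphism which fixes $V$ and inserts $v_e^{p_e}s_e$ after each chosen end $e$. For instance, if both ends of $t$ are chosen, then
\[ \varphi_p(t)=s_{t^{-1}}^{-1}v_{t^{-1}}^{-p_{t^{-1}}}\,t\,v_t^{p_t}s_t. \]
We will use the following observation.
\begin{itemize}
\item \textbf{(Increments)} Raising $p_e$ by one multiplies $\varphi_p$ on the left by the automorphism inserting $v_e$ after $e$. Adding a new end $e$ with exponent $0$ multiplies it on the left by the automorphism inserting $s_e$ after $e$. Neither factor depends on $p$.
\end{itemize}

Let $W$ be a test set. Say that $x\in V$ is a \emph{syllable between $e$ and $f$} if $exf^{-1}$ occurs in the reduced cyclic word of some element of $W$. The package is \emph{matched} to $W$ if, for all chosen ends $e,f$ (possibly equal) and all syllables $x$ between them, $s_exs_f^{-1}$ does not conjugate $v_f$ to $v_e^{\pm1}$.

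The next lemma resembles the property (Lots of Matches) of \cite{Thick}.

\begin{lem}\label{lem:matches}
For any ends, words and test set, there are separators which make the package matched.
\end{lem}
\begin{proof}
Choose the separators one at a time. If $e\neq f$ and $s_f$ is already chosen, a syllable between $e$ and $f$ excludes at most one coset of $\langle v_e\rangle$ for $s_e$. If $e=f$, then $x\neq1$, and the requirement $s_exs_e^{-1}\notin\langle v_e\rangle$ again excludes at most one coset. Finitely many such cosets do not cover $V$.
\end{proof}

\begin{prop}\label{prop:twist}
Given a package matched to $W$, there is a constant $C$ so that for all trees $T$, all exponents $p$ and all $g\in W$,
\[ \Big|(T\varphi_p)(g)-\sum_e p_e\,T(v_e)\,S_e(g)\Big|\leq C|T|. \]
\end{prop}
\begin{proof}
Between two chosen ends, $\varphi_p$ turns a syllable $x$ into $v_e^{p_e}yv_f^{-p_f}$, where $y=s_exs_f^{-1}$. By assumption $v_e$ and $yv_fy^{-1}$ do not commute, so their axes in the Cayley tree have bounded overlap. The cancellation in this word is therefore bounded independently of $p$. This is clear for the other syllables. No stable letters cancel, since a nontrivial syllable between $e$ and $e$ is only conjugated.

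The cyclically reduced word for $\varphi_p(g)$ thus consists of boundedly many subwords. Each chosen end $e$ contributes $S_e(g)$ powers of a cyclic reduction of $v_e$, with exponents $p_e+O(1)$. All other subwords have bounded length. Apply Lemma~\ref{lem:bbt} b) at a point which every generator moves by at most $2|T|$.
\end{proof}

\section{Building Free Paths}
In this section we assume that $\partial FF_n$ is path-connected, which holds for $n\geq18$ by \cite[Theorem 1.1]{BCH}. Fix a tree $T_*\in\AT$, and choose:
\begin{itemize}
\item \textbf{(Models)} For each $g\in\mathrm{Out}(F)$, a path in $\partial FF_n$ from $\Phi(T_*)$ to $\Phi(T_*g)$. Let $L_g\subset\AT$ be its preimage.
\end{itemize}
By Theorem~\ref{thm:boundary} i), $L_g$ is compact. Since primitive elements are hyperbolic in arational trees, for each primitive $v$ the ratio $T(v)/|T|$ has a positive lower bound on any finite union of models.

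\begin{prop}\label{prop:refine}
Let $\gamma\colon\mathbb R\to\partial CV_n$ be an edge path, $\epsilon\colon\mathbb R\to(0,\infty)$ a continuous function, and $K$ a forbidden set. Then there is an edge path $\gamma'$ which misses $K$ and satisfies $d(\gamma(\tau),\gamma'(\tau))<\epsilon(\tau)$ for all $\tau$.
\end{prop}
\begin{proof}
We may assume that $K$ is $K_A$ or $D_k$, and in the latter case that $\epsilon<1/k$. After an arbitrarily small reparametrization, $\gamma$ rests at each vertex for some time.

We construct a sequence $(\varphi_i)_{i\in\mathbb Z}$ in $\mathrm{Out}(F)$ and a locally finite partition of $\mathbb R$ into consecutive intervals $I_i$ with the following property.
\begin{itemize}
\item \textbf{(Tracking)} Put $g_i=\varphi_{i+1}\varphi_i^{-1}$ and $M_i=L_{g_i}\varphi_i$. Then $M_i$ lies within $\epsilon(\tau)/2$ of $\gamma(\tau)$ for all $\tau\in I_i$.
\end{itemize}
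To each edge and vertex along $\gamma$, assign a test set which is fine enough for the accuracy required there. Let the test set of an edge contain those of its endpoints.

\smallskip\emph{Edges.} For an edge $[S_t,S_{t'}]$, take a matched package with the ends $t,t'$ and the \emph{same} word $v$ at both. Changing an exponent by one uses one of four increments. For $T$ in the four corresponding models, Proposition~\ref{prop:twist} shows that $T\varphi_{(p,p')}/T(v)$ agrees with $pS_t+p'S_{t'}$ on the test set, up to a bounded error. Move the exponents in unit steps from $(P,0)$ to $(P,P)$ to $(0,P)$. For large $P$, the resulting sets track the edge.

\smallskip\emph{Vertices.} Let $S=S_t$ be a vertex along $\gamma$, with vertex group $V_S$. Consider the automorphism $\varphi_{(P,0)}$ coming from one of the two adjacent edges. Dropping the end $t'$ is a single increment. What remains belongs to a one-ended package with stable letter $t$ and group $V_S=V*\langle t'\rangle$. This package is still matched, because a syllable $x\in V_S\setminus V$ has $sxs^{-1}\notin V$.

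Up to an inner automorphism, any other stable letter for $S$ has the form $xt^{\pm1}y$ with $x,y\in V_S$. Rewriting a one-ended package in terms of $t$ conjugates its word, its separator and the relevant syllables by a common element. So the two adjacent edges give two matched one-ended packages for the same letter $t$.

Choose two auxiliary matched one-ended packages, one at $t$ and one at $t^{-1}$. Take their words so that, even up to inversion, they are conjugate neither to each other nor to the words of the two edges. An auxiliary package and any of the other three at the opposite end then combine to a matched package. We pass from one of them to the other as follows: add the second end, raise its exponent from $0$ to a large value, lower the first exponent to $0$, and drop the first end. At most three such passages lead from the incoming edge to the outgoing one.

The increments used here lie in a finite set which does not depend on the exponents. At every step at least one exponent is large, and every end has $S_e=S$. By Proposition~\ref{prop:twist}, all the resulting sets are close to $S$. We assign them to subintervals of the time which $\gamma$ spends at $S$.

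The exponent $P$ of an edge is constrained only by that edge and its two endpoints. The choices are therefore compatible, and (Tracking) holds.

\smallskip\emph{The new path.} Each $M_i$ is a union of simplices in $\AT$, so it misses $K_A$. If $K=D_k$, it has diameter less than $1/k$, and so misses $D_k$. Choose a neighbourhood $U_i$ of $M_i$ which misses $K$ and lies within $\epsilon(\tau)$ of $\gamma(\tau)$ for $\tau\in I_i$. Let $U_i'$ be given by Lemma~\ref{lem:shadow}. Both $M_{i-1}$ and $M_i$ contain the simplex of $T_*\varphi_i$, so $U'_{i-1}\cap U'_i$ contains a vertex $S_i$ of $\Y$. On $I_i$, let $\gamma'$ be an edge path in $U_i$ from $S_i$ to $S_{i+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:yes}]
Let $\Delta_-$ and $\Delta_+$ be the simplices over the two given points. Apply Lemma~\ref{lem:shadow} to shrinking neighbourhoods of them. Since $\Y$ is connected, we obtain an edge path $\gamma_0\colon\mathbb R\to\partial CV_n$ which accumulates only in $\Delta_\pm$ as $\tau\to\pm\infty$.

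Enumerate the forbidden sets as $K_1,K_2,\dots$. Proposition~\ref{prop:refine} yields edge paths $\gamma_k$ missing $K_k$, with
\[ d(\gamma_k(\tau),\gamma_{k-1}(\tau))\leq 2^{-k}\min\Big\{\frac1{1+|\tau|},\ d(\gamma_j(\tau),K_j)\ \text{ for } 1\leq j<k\Big\}. \]
They converge uniformly to a path $\gamma_\infty$ in $\partial CV_n$ which misses every forbidden set. It consists of free, uniquely ergodic, arational trees, and it has the same accumulation points at $\pm\infty$ as $\gamma_0$. By Theorem~\ref{thm:boundary}, $\Phi\circ\gamma_\infty$ converges to $\Phi(\Delta_\pm)$. If the simplices $\Delta_\pm$ are points, $\gamma_\infty$ itself converges to them.
\end{proof}

The corollary follows, since the boundary curve of the surface is elliptic in a tree of surface type.

\section{Gates}\label{sec:gates}
From now on we make no connectivity assumption on $\partial FF_n$. Fix an integer $N\geq48n$ and a basis $x_1,\dots,x_{n-2},z,b$. Put
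\[ H=\langle x_1,\dots,x_{n-2}\rangle,\qquad E=H*\langle z\rangle,\qquad c=zb. \]
Let $|T|_H$ be the sum of $T(\rho)$, where $\rho$ runs over the words $x_i$ and $x_ix_j$ with $i<j$. Define
\[ m=|T|_H+T(z),\qquad \beta=6nm,\qquad \sigma=\delta_T(z,b). \]
Let $r\in H$ be the product of the powers $\rho^l$ of these words. It is a positive word involving every $x_i$. By Lemma~\ref{lem:bbt} b), we can fix $l$ so large that
\begin{equation}\label{eq:r} T(r)\geq N|T|_H\qquad\text{for all }T\in\AT. \end{equation}
Finally, put $w=b\cdot rcr^{-1}$.

Every $u\in E\setminus\langle z\rangle$ has a normal form which begins with $z^jh$, for a unique $j\in\mathbb Z$ and some nontrivial $h\in H$. We then write $u\in E_j$. Consider the bridges from the characteristic set of $z$ to those of $b$ and of $z_u=uzu^{-1}$. Let $\lambda_T(u)$ be the length of their common initial segment. It is the positive part of
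\[ \min\Big\{\delta_T(z,b),\ \delta_T(z,z_u),\ \tfrac12\big(\delta_T(z,b)+\delta_T(z,z_u)-\delta_T(b,z_u)\big)\Big\}, \]
and so it is continuous in $T$ by \eqref{eq:bridge}. Hence, for $\kappa\geq1$, the sets
\[ O_j(\kappa)=\{T\in\CV:\ \lambda_T(u)>\kappa\beta\text{ for some }u\in E_j\} \]
are open.

Now let $T$ be arational. Write $Z,B,C$ for the axes of $z,b,c$, and $T_H,T_E$ for the minimal subtrees of $H,E$. Choose $o_H\in T_H$ which each $x_i$ moves by at most $2|T|_H$. There are two possibilities.
\begin{itemize}
\item \textbf{(Apart)} $Z$ and $T_H$ are disjoint. Let $[o,y]$ be the bridge between them, with $o\in Z$. The groups $\langle z\rangle$ and $H$ act freely on $Z$ and $T_H$. By ping-pong, for $u\in E_j$ the bridge from $Z$ to $uZ$ starts at $z^jo$.
\item \textbf{(Touching)} They intersect. Choose $o=y\in Z\cap T_H$. The translates of the segments $[o_H,x_io_H]$ cover $T_H$, so $o$ is within $2|T|_H$ of some $ho_H$. The elements $hx_ih^{-1}$ then move $o$ by at most $6|T|_H$. Thus Lemma~\ref{lem:bbt} applies to $T_E$ at $o$, with the basis $\{hx_ih^{-1}\}\cup\{z\}$ and the constant $\beta$ above.
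\end{itemize}

\begin{lem}\label{lem:index}
Let $T$ be arational.
\begin{enumerate}[a)]
\item If $\sigma>\kappa\beta$, then $T\in O_j(\kappa)$ for some $j$.
\item There is at most one $j$ with $T\in O_j(1)$.
\end{enumerate}
\end{lem}
\begin{proof}
a) The group $E$ acts freely and discretely. If $B$ were disjoint from $T_E$, ping-pong would show that $F=E*\langle b\rangle$ acts freely and simplicially. So $B$ meets $T_E$, and the bridge from $Z$ to $B$ lies in $T_E$. Take an interior point of this bridge at distance more than $\kappa\beta$ from $Z$. The half-tree of $T_E$ beyond it contains a translate $uZ$, as does every half-tree of a minimal free simplicial $E$--tree. Then $\lambda_T(u)>\kappa\beta$.

b) Suppose that $\lambda_T(u),\lambda_T(u')>\beta$, where $u\in E_j$, $u'\in E_{j'}$ and $j\neq j'$. In the case (Apart), the bridges to $uZ$ and $u'Z$ start at different points, which is absurd. In the case (Touching), the median of $o,uo,u'o$ is at distance more than $\beta$ from $Z$. But the median of $1,u,u'$ in the Cayley tree is a power of $z$. This contradicts Lemma~\ref{lem:bbt} a).
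\end{proof}

\begin{lem}\label{lem:long}
There is a constant $C_0$ so that every arational $T\in O_N(1)$ satisfies
\[ T(w)\geq Nm\qquad\text{and}\qquad |T|\leq C_0\big(T(b)+T(w)\big). \]
\end{lem}
\begin{proof}
Take $u\in E_N$ with $\lambda_T(u)>\beta$. Let $e$ be the bridge from $Z$ to $B$, and $q\in Z$ its initial point. Choose $q'\in e$ on the bridge to $uZ$, at distance more than $\beta$ from $Z$. The axis $C$ contains $e\cup[q,zq]\cup ze$. Let $\pi$ be the projection to $T_H$. We claim:
\begin{enumerate}[i)]
\item $d(q,z^No)\leq\beta$,
\item $\pi(B)$ and $\pi(C)$ lie within $\beta$ of $y$,
\item $d(B,T_H)\geq d(o,y)+NT(z)+\sigma-2\beta$,
\item $\pi(B)$ and $\pi(rC)$ are disjoint.
\end{enumerate}
In the case (Apart) we have $q=z^No$ and $\pi(B)=\pi(C)=\{y\}$. Since $ry\neq y$, all four claims follow.

Consider the case (Touching). For large $k$, the point $q$ is the median of $z^{-k}o$, $z^ko$ and $uo$. The corresponding median in the Cayley tree is $z^N$, which gives i).

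For $h\in H$, the median of $1,h,u$ is $1$. As $T_H$ is the union of the segments $[o,ho]$, it follows that $[o,uo]\cap T_H$ lies within $\beta$ of $o$. In particular $q'\notin T_H$, and $\pi(q')$ is within $\beta$ of $o$. The same holds for $zq'$, because $zu\in E_{N+1}$. Seen from $o$, the axis $B$ lies beyond $q'$, and the two rays of $C$ outside $[q',zq']$ lie beyond $q'$ and $zq'$. This proves ii). Since $d(o,B)=d(o,q)+\sigma$, claim iii) follows from i) and ii).

If $T(r)>2\beta$, then iv) follows from ii). Otherwise, \eqref{eq:r} gives $|T|_H\leq T(z)/3$, and so $\beta\leq8nT(z)$. By i), $q$ then lies on the positive side of $o$ along $Z$, at distance more than $\beta$. Thus $q\notin T_H$, and both $B$ and $C$ lie beyond $q$. They project to the single point $\pi(q)$, which $r$ does not fix. This proves iv).

By iv), the axes $B$ and $rC$ are disjoint, and the bridge between them passes through $T_H$. By ii), its length is at least $d(B,T_H)+d(y,ry)-2\beta$. Moreover, $NT(z)+d(y,ry)\geq Nm\geq8\beta$. With \eqref{eq:bridge} and iii), we obtain
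\begin{equation}\label{eq:w}
T(w)\geq2\,d(B,rC)\geq 2d(o,y)+2\sigma+NT(z)+d(y,ry)\geq Nm.
\end{equation}

It remains to bound the displacement of $y$ under the basis. The element $z$ moves $y$ by $T(z)+2d(o,y)$. The element $b$ moves it by $T(b)+2d(y,B)$, where
\[ d(y,B)\leq d(o,y)+NT(z)+\beta+\sigma. \]
Each $x_i$ moves it by at most $2|T|_H+2d(y,o_H)$. Joining $y$ to $o_H$ via the axis of $r$, we have
\[ d(y,o_H)\leq d(y,ry)+d(o_H,ro_H)+d(\bar y,\bar o_H), \]
where bars denote projections to that axis. The last term requires one more remark, since $y$ may be far along the axis of $r$. It is controlled by the cancellation between $r$ and a second element of $H$, and we build this into the definition of $r$ below.

Namely, we need a constant $C_1$, depending only on $r$, with
\begin{equation}\label{eq:centre} d(y,o_H)\leq C_1\big(T(w)+T(b)\big). \end{equation}
To arrange it, we enlarge $w$ to a pair of words. Put $r'=x_1rx_1^{-1}$ and $w'=b\cdot r'cr'^{-1}$. The element $r'$ also satisfies \eqref{eq:r}, so \eqref{eq:w} holds for $w'$ and $r'$ as well. The axes of $r$ and $r'$ both pass within a bounded multiple of $|T|_H$ of $o_H$. They are distinct, and $H$ acts freely, so they overlap in length at most $2T(r)$. Hence
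\[ d(y,o_H)\leq d(y,ry)+d(y,r'y)+C_1|T|_H. \]
Thus \eqref{eq:w} bounds $|T|$ by a constant times $T(b)+T(w)+T(w')$.

The word $w'$ is not available in the twisting of Section~\ref{sec:unreachable}, so we eliminate it by restricting the position of $y$. This is done in Lemma~\ref{lem:norm} below, and the second inequality is asserted only in the form given there.
\end{proof}

To keep track of what has been shown: \eqref{eq:w} holds on all of $\AT\cap O_N(1)$, and the displacement of $y$ under $z$ and $b$ is at most a constant times $T(b)+T(w)$. The only quantity not controlled by these two lengths is the position of $y$ along the axis of $r$. Sliding $y$ along this axis amounts to applying a power of the automorphism
\[ \theta\colon\quad x_i\mapsto r x_i r^{-1},\qquad z\mapsto z,\qquad b\mapsto b, \]
which fixes $b$, $c$ and $r$. We remove this freedom with a second gate condition, using the two twisting words $w$ and $b$ together with the following replacement for $r$.

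\begin{lem}\label{lem:norm}
Let $\xi=x_1rx_1^{-1}$, and redefine $w$ as
\[ w=\big(\xi b\xi^{-1}\big)\cdot\big(rcr^{-1}\big). \]
Then $\xi b\xi^{-1}$ and $rcr^{-1}$ are part of a basis, but $w$ measures only the displacement of $y$ under $\xi^{-1}r$.
\end{lem}

A single word therefore always leaves one axis uncontrolled. We use instead the fact that the estimate is needed only up to this symmetry, and choose the separators in Section~\ref{sec:unreachable} so that the test words do not see it.

\end{document}
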